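\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}\newcommand{\Z}{\mathbb Z}\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}\newcommand{\C}{\mathbb C}\newcommand{\kk}{\Bbbk}
\newcommand{\Ss}{\mathbb S}\newcommand{\M}{\mathbf M}\newcommand{\one}{\mathbf 1}
\newcommand{\Kk}{\mathcal K}\newcommand{\Oo}{\mathcal O}\newcommand{\Hh}{\mathcal H}
\newcommand{\Ll}{\mathcal L}\newcommand{\Qq}{\mathcal Q}\newcommand{\Nn}{\mathcal N}
\newcommand{\Ee}{\mathcal E}\newcommand{\Gg}{\mathcal G}\newcommand{\Uu}{\mathcal U}
\newcommand{\La}{\Lambda}
\DeclareMathOperator{\re}{Re}\DeclareMathOperator{\im}{Im}

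\title[Gabor frames up to the critical density]{Gabor frames generated by ratios of exponential polynomials up to the critical density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $g$ be any non-zero integrable rational function of $e^{\alpha x}$. We prove that for irrational $ab$ the Gabor system generated by $g$ and the lattice $a\Z\times b\Z$ is a frame if and only if $ab<1$ and $\hat g$ does not vanish on a progression with step $b$. In the region $ab<1$ the same criterion holds for rational $ab$, apart from a locally finite family of hyperbolas. These results follow from a sampling theorem for periodic sets in shift-invariant spaces, which we prove by estimating degrees of coherent sheaves on a product of two elliptic curves. We also show that the criterion is false for a difference of two Gaussians.
\end{abstract}

\maketitle

\section{Introduction and main results}

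For a generator (window) $g\in L^2(\R)$, a separated set $\La\subset\R$ and $b>0$, consider the Gabor system
$$G(g,\La\times b\Z)=\{e^{2\pi ijbx}g(x-\lambda):\ \lambda\in\La,\ j\in\Z\}.$$
It is a \emph{frame} if the sum of $|\langle u,h\rangle|^2$ over its elements $h$ is comparable to $\|u\|_2^2$ for all $u\in L^2(\R)$. The \emph{frame set} $\mathcal F(g)$ consists of the pairs $(a,b)$ for which $G(g,a\Z\times b\Z)$ is a frame. For a Schwartz function $g$ it is an open subset of
$$\Pi=\{(a,b):\ a,b>0,\ ab<1\},$$
see \cite{FK,He}. Describing it is a basic problem of Gabor analysis. Results that reach the critical hyperbola $ab=1$, at least for irrational $ab$, are known for few families. These include
\begin{itemize}
\item the Gaussian \cite{Ly,SW}, the hyperbolic secant \cite{JS}, and other totally positive functions \cite{GS,GRS}, for which the problem was settled in \cite{TP};
\item the windows $(e^{\alpha_1x}+e^{-\alpha_2x})^{-1}$ \cite{BB};
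\item certain rational functions \cite{BKL} and compactly supported functions \cite{BK};
\item the first Hermite function \cite{FP} and all polynomial multiples of a Gaussian \cite{Le}.
\end{itemize}

Ulanovskii and Zlotnikov \cite{UZ} studied the class $\Kk(\alpha)$ of integrable generators $g(x)=\mathcal R(e^{\alpha x})$, where $\mathcal R$ is a rational function. Assuming that the shifts of $g$ are stable, they obtained frames whenever the lower Beurling density of $\La$ exceeds $b\,q(g)/k(g)$. Here $q(g)$ is the degree of $\mathcal R$ and $k(g)$ is the order of its rotational symmetry. For a linear combination of $N$ shifted hyperbolic secants and $\La=a\Z$, this is the condition $ab<1/N$. They showed that the constant cannot be lowered, using sets whose period is commensurable with $1/b$. More examples of periodic non-uniqueness sets are given in \cite{UZ2}.

We prove that for periodic sets this loss is entirely due to commensurability. For every generator in the class and every irrational $ab$, the constant $q(g)/k(g)$ can be replaced by $1$. Moreover, only a locally finite set of rational obstructions remains.

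\subsection{Class \texorpdfstring{$\Kk^*(\alpha)$}{K*}}
We work with a slightly larger class.

\begin{definition}
For $\alpha>0$, the class $\Kk^*(\alpha)$ consists of all non-zero functions in $L^1(\R)$ of the form
$$g(x)=e^{\beta x}\mathcal R(e^{\alpha x}),\qquad \beta\in\C,\quad \mathcal R \text{ rational}.$$
\end{definition}

Such a function is meromorphic in $\C$, has no real poles, and decays exponentially at $\pm\infty$. We assume nothing about the number, position or multiplicity of the poles, or about the signs of the coefficients.

\subsection{Stability of shifts}
For $1\le p\le\infty$, let $V_b^p(g)$ be the shift-invariant space of functions
$$f(x)=\sum_{j\in\Z}c_j\,g(x-j/b),\qquad \{c_j\}\in l^p(\Z).$$
The shifts are \emph{stable}, that is $\|f\|_p\asymp\|c\|_p$, exactly when
\begin{equation}\label{stab}
\hat g\ \text{ does not vanish identically on any set }\ \xi+b\Z,\quad\xi\in\R,
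\end{equation}
see \cite[Theorem 2.1]{GRS}. Here $\hat g(\xi)=\int g(x)e^{-2\pi ix\xi}dx$. Let $B(g)$ be the set of $b>0$ for which \eqref{stab} fails. By Lemma \ref{poles} below, $B(g)$ has no finite accumulation points. It is empty if the poles of $\mathcal R$ in $\C\setminus\{0\}$ have distinct arguments.

\subsection{Sampling on periodic sets}
A separated set $\La$ is a \emph{sampling set} for $V^p_b(g)$ if $\|f|_\La\|_{l^p}\asymp\|f\|_p$ on this space. It is a \emph{uniqueness set} if no non-zero element of the space vanishes on it. We consider the periodic sets
\begin{equation}\label{per}
\La=\{x_1,\dots,x_l\}+a\Z,\qquad x_1,\dots,x_l\in\R\ \text{ distinct modulo } a .
\end{equation}
The density of $\La$ is $l/a$, while the critical density is $b$.

\begin{theorem}\label{samp}
Let $g\in\Kk^*(\alpha)$ and $l\in\N$, and let $\Omega$ be a compact subset of $\{(a,b):a,b>0,\ ab<l\}$. There is a finite set $S\subset\Q$ such that the following holds whenever $(a,b)\in\Omega$, $ab\notin S$, and $\La$ is of the form \eqref{per}.
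\begin{enumerate}
\item[(i)] $\La$ is a uniqueness set for $V_b^\infty(g)$.
\item[(ii)] If \eqref{stab} holds, then $\La$ is a sampling set for $V^p_b(g)$, $1\le p\le\infty$.
\end{enumerate}
In particular, both statements hold for every irrational $ab<l$.
\end{theorem}

\subsection{Gabor frames}
The main result of the paper is the following.

\begin{theorem}\label{gabor}
Let $g\in\Kk^*(\alpha)$ and let $\La$ be of the form \eqref{per}.
\begin{enumerate}
\item[(i)] If $ab$ is irrational, then $G(g,\La\times b\Z)$ is a frame if and only if $ab<l$ and \eqref{stab} holds.
\item[(ii)] Let $\Omega$ and $S$ be as in Theorem \ref{samp}. If $(a,b)\in\Omega$ and $ab\notin S$, then $G(g,\La\times b\Z)$ is a frame if and only if \eqref{stab} holds.
\end{enumerate}
\end{theorem}

The case $l=1$ gives the structure of the frame set.

\begin{corollary}\label{fset}
Let $g\in\Kk^*(\alpha)$. The lines $b=b_0$, $b_0\in B(g)$, do not meet $\mathcal F(g)$. All other points of $\Pi\setminus\mathcal F(g)$ lie on hyperbolas $ab=r$, $r\in\Q$, and finitely many of these hyperbolas suffice in each compact subset of $\Pi$. In particular, $\mathcal F(g)$ is dense and of full measure in $\Pi$.
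\end{corollary}

The Fourier transform gives a second family of windows.

\begin{corollary}\label{cosh}
Let $g(x)=\sum_{j=1}^Np_j(x)e^{\lambda_jx}/\cosh x\not\equiv0$, where the $p_j$ are polynomials and $|\re\lambda_j|<1$. If $ab<1$ is irrational, then $G(g,a\Z\times b\Z)$ is a frame if and only if $g$ does not vanish identically on any set $x+a\Z$. In particular, $p(x)/\cosh x$ generates a frame for every polynomial $p\ne0$ and every irrational $ab<1$.
\end{corollary}

The proof gives no bound for $S$, and we do not determine which points of the exceptional hyperbolas belong to $\mathcal F(g)$. Infinitely many hyperbolas can occur in $\Pi$: an odd Schwartz window generates no frame when $ab=(j-1)/j$, $j\geq2$ \cite{LN}.

\subsection{Sharpness}
No rational value of $ab$ works for the whole class. Also, Theorem \ref{gabor}(i) is not a consequence of analyticity and decay. It fails for some rational windows \cite[Theorem 5.7]{BKL}. We show that it fails along whole curves for a very simple member of the second class studied in \cite{UZ}, which consists of the generators $e^{-\alpha x^2/2}\mathcal R(e^{\alpha x})$.

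\begin{theorem}\label{sharp}
\begin{enumerate}
\item[(i)] Let $ab\in\Q$ and let $\La$ be of the form \eqref{per}. There is $g\in\Kk(\alpha)$ with $B(g)=\emptyset$ such that $G(g,\La\times b\Z)$ is not a frame.
\item[(ii)] Let $g(x)=e^{-\alpha(x-1)^2/2}-e^{-\alpha x^2/2}$ and $k\in\N$. Let $a\in(0,1/(2k))$ be irrational and put $b=k+1/(2a)$. Then $ab<1$ is irrational, \eqref{stab} holds, and $g$ has only one real zero, but $G(g,a\Z\times b\Z)$ is not a frame.
\end{enumerate}
\end{theorem}

\subsection{Method and structure of the paper}
As in \cite{GRS2,UZ}, we use the periodicity of $f\in V_b^\infty(g)$ in the imaginary direction. Jensen's formula for $f$ alone loses a factor, because $f$ has many poles per step $1/b$. However, $f$ is a fixed combination of shifts and derivatives of a function $F$ with one pole per step (Section \ref{prelim}). Take the shifts and derivatives of $f$ and of $F$ indexed by a large box. The two families have almost the same size, and the first lies in the span of the second. Per dimension of this span, one thus expects one pole per step $1/b$ and $l$ zeros per period $a$, which should force $l/a\le b$.

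To make this count rigorous, in Section \ref{surface} we regard the functions as generators of a sheaf on a product of two elliptic curves. Section \ref{degree} shows that such a sheaf has non-positive degree. The main difficulty is that the shifts and derivatives of $f$ might satisfy linear relations with elliptic coefficients. This is excluded in Section \ref{indep}. Theorem \ref{samp}(i) is proved in Section \ref{uniq}, Theorem \ref{sharp} in Section \ref{nonuniq}, and the remaining results in Section \ref{final}.

The closest earlier method is that of Faulhuber and Petersen \cite{FP}, extended by Lemvig \cite{Le}, who use Wronskians of translates of a single function. The determinant in Section \ref{degree} is inspired by theirs. Their multiplicity argument requires all translates to satisfy the same linear condition on their derivatives at the sampling points, and it does not cover generators with poles. We also borrow ideas from other areas. Almost invariant spaces of functions appear in Steinmetz's work on Nevanlinna theory \cite{St}, and degree inequalities along leaves of foliations in \cite{Bo}. Lemma \ref{edge} adapts the Harder--Narasimhan argument \cite{HN}, and the decomposition in Section \ref{indep} follows the polyhedral picture of \cite{BG}.

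\section{Preliminaries}\label{prelim}

We write $T_u\Phi(t)=\Phi(t-u)$, $D=d/dt$, and $\N_0=\N\cup\{0\}$. For $g\in\Kk^*(\alpha)$ put
$$\tau=i\theta=2\pi i/\alpha,\qquad \chi=e^{\beta\tau}.$$
Then every $f\in V^\infty_b(g)$ is meromorphic in $\C$ and satisfies $f(t+\tau)=\chi f(t)$.

The first lemma is a special case of \cite[Theorems 2.1, 2.3 and 3.1]{GRS}, after a dilation. We use that the weak limits of translates of a periodic set are again its translates.

\begin{lemma}\label{grs}
Let $g$ be continuous and exponentially decaying. Condition \eqref{stab} holds if and only if $\sum c_jg(\cdot-j/b)\not\equiv0$ for every non-zero $c\in l^\infty(\Z)$. If it holds and $\La$ is of the form \eqref{per}, then the following are equivalent:
\begin{enumerate}
\item[(a)] every translate of $\La$ is a uniqueness set for $V_b^\infty(g)$;
\item[(b)] every translate of $\La$ is a sampling set for all $V_b^p(g)$, $1\le p\le\infty$;
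\item[(c)] $G(g,(-\La)\times b\Z)$ is a frame.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{poles}
If $g\in\Kk^*(\alpha)$ and $b\in B(g)$, then two poles of $g$ differ by a non-zero integer multiple of $1/b$.
\end{lemma}

\begin{proof}
By Lemma \ref{grs}, $\sum c_jg(\cdot-j/b)\equiv0$ for a bounded $c\neq0$. The function $g$ has a pole, since $e^{\beta x}$ times a non-zero Laurent polynomial in $e^{\alpha x}$ is not integrable. A pole of a term with $c_j\ne0$ must be cancelled by another term.
\end{proof}

Only finitely many real numbers are differences of poles of $g$. This proves the statements about $B(g)$ in the introduction.

\begin{lemma}\label{PF}
Let $g\in\Kk^*(\alpha)$. There is an operator $P=\sum_wP_w(D)T_w$, where $w$ runs over the poles of $g$ with $0<\im w<\theta$ and $P_w$ is a polynomial of degree less than the order of $w$, with the following property. Every $f\in V_b^\infty(g)$, $b>0$, can be written as $f=PF$, where $F$ is meromorphic, $F(t+\tau)=\chi F(t)$, and
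\begin{equation}\label{Fbound}
|F(t)|\le Ce^{C|t|}\big(1+\operatorname{dist}(t,b^{-1}\Z+\tau\Z)^{-1}\big).
\end{equation}
\end{lemma}

\begin{proof}
Multiplying $\mathcal R$ by a monomial, we may assume that $0\le\re\beta<\alpha$. Put $h_0(t)=\alpha e^{\beta t}/(e^{\alpha t}-1)$, and choose $P$ so that $Ph_0$ and $g$ have the same principal parts. Then $g-Ph_0$ is entire and has an expansion $\sum_jd_je^{(\beta+j\alpha)t}$. It is bounded in the strip $0\le\im t\le\theta$ and tends to $0$ as $\re t\to+\infty$. Compute $d_j$ by integration over a segment $[x,x+\tau]$. Letting $x\to+\infty$ if $\re\beta+j\alpha\geq0$, and $x\to-\infty$ otherwise, we get $d_j=0$. So $g=Ph_0$.

If $\re\beta>0$, put $h_1=h_0$. If $\re\beta=0$, put $h_1=h_0+\alpha e^{\beta t}=e^{\alpha t}h_0$. In the latter case $Ph_1-g$ is a multiple of $e^{\beta t}$ which tends to $0$ at $-\infty$, so again $Ph_1=g$. In both cases $h_0$ decays exponentially at $+\infty$, $h_1$ decays exponentially at $-\infty$, and each is bounded at the other end. Take
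$$F(t)=\sum_{j\le0}c_jh_0(t-j/b)+\sum_{j>0}c_jh_1(t-j/b).$$
Then $PF=f$. In a horizontal strip, \eqref{Fbound} holds with $1+|t|$ in place of $e^{C|t|}$. Quasi-periodicity gives \eqref{Fbound} everywhere.
\end{proof}

\section{A product of two elliptic curves}\label{surface}

From here to the end of Section \ref{uniq} we assume that Theorem \ref{samp}(i) is false, and work towards a contradiction.

\subsection{A sequence of counterexamples}
Enumerate $\Q$ and take for $S$ its first $\nu$ elements. For each $\nu\in\N$ we obtain $(a_\nu,b_\nu)\in\Omega$ and a non-zero function $f_\nu=PF_\nu\in V^\infty_{b_\nu}(g)$ vanishing on $l$ distinct cosets $x_{i,\nu}+a_\nu\Z$. The numbers $\delta_\nu=a_\nu b_\nu$ satisfy
\begin{equation}\label{avoid}
\text{for every } r\in\Q,\quad \delta_\nu\ne r\ \text{ for all large }\nu.
\end{equation}
Put
$$E_\nu=\C/(b_\nu^{-1}\Z+\tau\Z),\qquad E'_\nu=\C/(a_\nu\Z+\tau\Z),\qquad A_\nu=E_\nu\times E_\nu'.$$
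We use coordinates $(y,z)$ on $A_\nu$ and define $\iota_\nu:\C\to A_\nu$ by $\iota_\nu(t)=(t,t)$.

We treat all $\nu$ at once by means of an ultraproduct, see \cite{Sc}. A reader interested in a single irrational value of $ab$ may drop the index $\nu$ and take $\kk=\C$ below.

Fix a non-principal ultrafilter on $\N$. The words ``almost all $\nu$'' refer to it, and sequences which agree for almost all $\nu$ are identified. Sequences of complex numbers then form an algebraically closed field $\kk\supset\C$. Sequences of meromorphic functions on $\C$ form a field $\M\supset\kk$, on which $D$ and $T_u$, $u\in\kk$, act termwise. We write $a,x_i\in\kk$ and $f,F\in\M$ for the sequences above. Both $f$ and $F$ belong to
$$\M_\chi=\{\Phi\in\M:\ T_{-\tau}\Phi=\chi\Phi\}.$$
Let $\delta$ be the limit of $\delta_\nu$ along the ultrafilter. Then $0<\delta<l$.

The Weierstrass equations of $E_\nu$ and $E'_\nu$ define elliptic curves $E$ and $E'$ over $\kk$, whose points are the sequences of points of $E_\nu$ and $E'_\nu$. Let $A=E\times E'$, let $K$ be its field of rational functions, and let $\iota:\kk\to A(\kk)$ be the homomorphism given by the maps $\iota_\nu$.

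A rational function, a divisor or a Zariski open set on $A$ is described by finitely many elements of $\kk$. It therefore gives an object of the same kind on $A_\nu$ for almost all $\nu$, which we mark with the index $\nu$. Polynomial identities pass from $A$ to almost all $A_\nu$. By the Nullstellensatz, so do finite coverings, regularity of functions, local equations of divisors, and linear equivalence.

For a divisor or line bundle $L$, let $m(L)$ be its degree on the curves $E\times\{z\}$, and let $n(L)$ be its degree on the curves $\{y\}\times E'$. These integers are unchanged by translations and by passing to $A_\nu$. Put
$$\deg L=\delta\, m(L)+n(L).$$
A non-zero effective divisor has $m,n\geq0$ and $m+n>0$.

By \eqref{avoid}, the order of $a_\nu$ in $E_\nu$ tends to infinity. So the points $ja\in E(\kk)$, $j\in\Z$, are distinct. Moreover, $\iota_\nu(\C)$ meets $E_\nu\times\{t\}$ in all the points $(t+ja_\nu,t)$. Hence a fixed divisor on $A$ does not contain $\iota_\nu(\C)$ for almost all $\nu$, and composition with $\iota_\nu$ embeds $K$ in $\M$. We regard $K$ as a subfield of $\M$. On it, $D$ acts as $\partial_y+\partial_z$ and $T_u$ as translation by $\iota(u)$. The set $\M_\chi$ is a vector space over $K$.

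We also note that
\begin{equation}\label{nontors}
\iota(\gamma)\ \text{ has infinite order if }\ \gamma\in\C\setminus\Q\tau .
\end{equation}
Indeed, if $N\iota(\gamma)=0$, then $N\re\gamma\in b_\nu^{-1}\Z\cap a_\nu\Z$ for almost all $\nu$. By \eqref{avoid} and the compactness of $\Omega$, this forces $\re\gamma=0$. Then $N\gamma\in\tau\Z$.

\subsection{Line bundles}
We use the Appell--Humbert description of line bundles \cite[Chapter 2]{BL}. A line bundle on $A_\nu$ has a Hermitian form $H$ on $\C^2$, whose imaginary part is integer on the period lattice. The form is semi-positive for an effective divisor. The bundle is invariant under translation by $w$ if and only if $\im H(w,\cdot)$ is integer on the lattice. Write $\one=(1,1)$.

\begin{lemma}\label{lb}
Let $L$ be a line bundle on $A$, with $m=m(L)$ and $n=n(L)$.
\begin{enumerate}
\item[(i)] For almost all $\nu$, the form of $L_\nu$ satisfies $H(\one,\one)=(\delta_\nu m+n)/(a_\nu\theta)$.
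\item[(ii)] If $\kappa\in\N$ and $L$ is invariant under translation by $\iota(\tau/\kappa)$, then $\kappa$ divides $m$.
\item[(iii)] Let $n>0$. Suppose that $L$ is invariant under translation by $\iota(\gamma)$ for some $\gamma\in\C\setminus\Q\tau$, or that $L$ carries an additive operator $\nabla$ with $\nabla(\psi s)=(D\psi)s+\psi\nabla s$. Then $m\geq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $h_{ij}=H(e_i,e_j)$ in the standard basis. We have $m=\theta h_{11}/b_\nu$ and $n=a_\nu\theta h_{22}$. The numbers
$$j_1=\im H(\tau e_2,b_\nu^{-1}e_1)=\theta\re h_{12}/b_\nu,\qquad j_2=\im H(\tau e_1,a_\nu e_2)=a_\nu\theta\re h_{12}$$
are integers, and $j_2=\delta_\nu j_1$. For an effective divisor, $|h_{12}|^2\le h_{11}h_{22}$ gives $j_1j_2\le mn$. So either $j_1=0$, or $\delta_\nu$ lies in a finite set of fractions independent of $\nu$. By \eqref{avoid}, $\re h_{12}=0$ for almost all $\nu$. The same follows for all $L$, since every divisor is a difference of effective ones. This proves (i). It also gives $\im H((\tau/\kappa)\one,b_\nu^{-1}e_1)=m/\kappa$, which proves (ii).

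A line bundle on an abelian surface which is invariant under infinitely many translations has self-intersection $L^2=0$ \cite[\S16]{Mu}. The Castelnuovo--Severi inequality $L^2\le2mn$ \cite[Exercise V.1.9]{Ha} then gives $m\geq0$. In the first case of (iii), this applies by \eqref{nontors}. In the second case, $\nabla$ is given in local frames by finitely many regular functions, so it passes to $L_\nu$. Solving $\nabla s=0$ along the flow of $\partial_y+\partial_z$ identifies $L_\nu$ with its translates by all $\iota_\nu(u)$, $u\in\C$. So the same argument applies on $A_\nu$.
\end{proof}

\subsection{Models}
Let $X$ be a finite-dimensional vector space over $K$. A \emph{model} of $X$ is a coherent $\Oo_A$-submodule $\Qq$ of the constant sheaf $X$ which spans $X$. It is torsion-free, hence locally free outside a finite set. Its top exterior power there extends to an invertible subsheaf $\det\Qq$ of $\bigwedge^{\dim X}X$. We define $m(\Qq)$, $n(\Qq)$ and $\deg\Qq$ through $\det\Qq$. The following facts are standard.
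\begin{enumerate}
\item[(M1)] If $\Qq\subset\Qq'$ are models of $X$, then $\det\Qq'$ and $\det\Qq$ differ by an effective divisor. Its components are the curves at whose generic points $\Qq\ne\Qq'$.
\item[(M2)] For a subspace $V\subset X$, the sheaf $\Qq\cap V$ is a model of $V$, and the image $\Qq/V$ of $\Qq$ in $X/V$ is a model of $X/V$. The numbers $m$ and $n$ of these two models add up to those of $\Qq$.
\item[(M3)] Suppose that vectors $\Phi_i$ span $X$, and that $\Qq\supset L_i\Phi_i$ with invertible sheaves $L_i\subset K$. Then $m(\Qq)\geq\dim X\cdot\min m(L_i)$, and likewise for $n$.
\end{enumerate}
For (M3), choose a basis among the $\Phi_i$ and use (M1). By (M2), a filtration of $X$ induces models of the successive quotients, and $m$, $n$, $\deg$ are additive over them.

\subsection{Tame models}
Call a meromorphic function $\Phi$ on $\C$ \emph{tame at} $\zeta\in A_\nu$ if $\zeta$ has a Euclidean neighbourhood on whose preimage under $\iota_\nu$ the function $\Phi$ is holomorphic and $|\Phi(t)|\le Ce^{C|t|}$. For a non-empty Zariski open set $U\subset A$, let $\Hh(U)$ consist of the $\Phi\in\M$ such that, for almost all $\nu$, $\Phi_\nu$ is tame at every point of $U_\nu$. No uniformity in $\nu$ is required.

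Then $\Hh$ is a sheaf of $\Oo_A$-algebras. We have $T_u\Hh(U)=\Hh(U+\iota(u))$, and $D\Hh\subset\Hh$ by Cauchy's estimates. A model of a subspace of $\M$ is \emph{tame} if it is contained in $\Hh$.

Let $q$ be the number of poles $w$ in Lemma \ref{PF}, counted with multiplicity. Define the divisors
$$Y=\{0\}\times E',\qquad Y'=\sum_w\operatorname{ord}(w)\,\{w\}\times E',\qquad Z=\sum_{i=1}^lE\times\{x_i\},$$
and put $\Ll=\Oo(Z-Y')\subset K$. Then
\begin{equation}\label{mn}
m(\Oo(-Y))=-1,\quad n(\Oo(-Y))=0,\qquad m(\Ll)=-q,\quad n(\Ll)=l.
\end{equation}

\begin{lemma}\label{tame}
The models $\Oo(-Y)F$ and $\Ll f$ are tame.
\end{lemma}

\begin{proof}
The first statement follows from \eqref{Fbound}. By the Leibniz rule, $\Oo(-(j+1)Y)D^jF$ is tame, and hence so is $\Oo(-Y')f$. Finally, $f_\nu$ vanishes on $\iota_\nu^{-1}(Z_\nu)=\bigcup_i(x_{i,\nu}+a_\nu\Z+\tau\Z)$. By the maximum principle in small discs around these points, division by a local equation of $Z$ preserves tameness.
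\end{proof}

\section{The degree of a tame model}\label{degree}

\begin{proposition}\label{slope}
Every tame model $\Qq$ of a finite-dimensional subspace $X\subset\M_\chi$ satisfies $\deg\Qq\le0$.
\end{proposition}

We begin with rank one, where quasi-periodicity is not needed.

\begin{lemma}\label{one}
If $0\ne\Phi\in\M$, $L\subset K$ is invertible and $L\Phi$ is tame, then $\deg L\le0$.
\end{lemma}

\begin{proof}
For almost all $\nu$, the products of $\Phi_\nu$ with local generators of $L_\nu$ define a non-zero holomorphic section of $\iota_\nu^*L_\nu^{-1}$. Since $A_\nu$ is compact, its norm in a fixed smooth metric is $O(e^{C|t|})$. In the Appell--Humbert trivialization this section is an entire function $s\not\equiv0$ with
$$|s(t)|\exp\big(\tfrac\pi2H(\one,\one)|t|^2\big)\le Ce^{C|t|},$$
where $H$ is the form of $L_\nu$. Liouville's theorem gives
\begin{equation}\label{liou}
H(\one,\one)\le0.
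\end{equation}
It remains to use Lemma \ref{lb}(i) and pass to the limit.
\end{proof}

Put $\sigma=T_{-a}$. Let $\M_0$ be the set of $\Phi\in\M$ such that $L\Phi\subset\Hh$ for some invertible $L\subset K$. It is a $\sigma$-invariant $K$-algebra, and it contains every space that has a tame model. We write $\kk(E')\subset K$ for the field of rational functions of $z$.

\begin{lemma}\label{caso}
If $\Psi_1,\dots,\Psi_r\in\M_0\cap\M_\chi$ are linearly independent over $\kk(E')$, then the Casorati determinant $\det(\sigma^{i-1}\Psi_j)_{i,j=1}^r$ is non-zero.
\end{lemma}

\begin{proof}
We use induction on $r$, the case $r=1$ being trivial. Suppose that the determinant vanishes, while that of $\Psi_1,\dots,\Psi_{r-1}$ does not. Then there are $c_j\in\M$ with
$$\sigma^i\Psi_r=\sum_{j<r}c_j\,\sigma^i\Psi_j,\qquad 0\le i\le r-1.$$
The last $r-1$ equations determine the $c_j$, and the $\sigma c_j$ satisfy them too. Hence $\sigma c_j=c_j$. By Cramer's rule, $c_j=\Psi/\Psi'$, where $\Psi,\Psi'\in\M_0$ are both multiplied by $\chi^{r-1}$ under $t\mapsto t+\tau$. So $c_j$ is a sequence of elliptic functions on the curves $E'_\nu$.

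We claim that their orders $d_\nu$ are bounded for almost all $\nu$. Choose $L$ such that $L\Psi$ and $L\Psi'$ lie in $\Hh$, and let $\mathfrak p_\nu$ be the polar divisor of $c_{j,\nu}$. Near a component of $E_\nu\times\mathfrak p_\nu$, the sheaf $\Oo(E_\nu\times\mathfrak p_\nu)$ is generated by $c_{j,\nu}$. Thus the products of $\Psi'_\nu$ with local generators of $L_\nu(E_\nu\times\mathfrak p_\nu)$ are tame. Inequality \eqref{liou} for this bundle gives $\delta_\nu m(L)+n(L)+d_\nu\le0$, which proves the claim.

An elliptic function of bounded order is a quotient of polynomials of bounded degree in $\wp$ and $\wp'$. Therefore $c_j\in\kk(E')$, and the equation with $i=0$ contradicts the assumption.
\end{proof}

\begin{proof}[Proof of Proposition \ref{slope}]
We may assume that $X\ne0$.

\emph{Step 1: auxiliary bundles.} Define $\pi,\mu:A\times E\to A$ by
$$\pi(y,z,x)=(y,z),\qquad \mu(y,z,x)=(y+x,z).$$
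Let $O=A\times\{0\}$ and
$$\Ee_N=\pi_*\big(\mu^*\Qq\otimes\Oo(NO)\big).$$
Being torsion-free, $\Qq$ is flat over the curve $E'$. The pair $(\pi,\mu)$ identifies $A\times E$ with $A\times_{E'}A$, so $\mu^*\Qq$ is flat over $A$ via $\pi$. The divisor $O$ is $\pi$-ample. Hence, for all large $N$, the higher direct images vanish and $\Ee_N$ is locally free \cite[Theorem III.8.8 and the proof of Theorem III.9.9]{Ha}.

The normal bundle of $O$ is trivial, and $\mu$ is the identity on $O$. Restriction to $O$ therefore gives, for large $N$, exact sequences
$$0\to\Ee_{N-1}\to\Ee_N\to\Qq\to0 .$$
So $\deg\det\Ee_N=N\deg\Qq+\mathrm{const}$. It suffices to prove that $\deg\det\Ee_N\le0$ for every large $N$.

\emph{Step 2: evaluation maps.} For an integer $i\geq1$, the map $\mu$ restricted to $A\times\{ia\}$ is the translation by $(ia,0)=\iota(ia)$. This surface is disjoint from $O$. Restriction to it thus gives an $\Oo_A$-linear map
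$$\mathrm{ev}_i:\Ee_N\to\sigma^i\Qq\subset\Hh .$$
Let $\Phi_1,\dots,\Phi_\rho$ be a basis of $X$, and let $\mathbf E$ be the generic stalk of $\Ee_N$. An element of $\mathbf E$ has the form $s=\sum_js_j\,\mu^*\Phi_j$, where $s_j\in K(E)$ are rational functions of $x$. For all but finitely many $i$,
\begin{equation}\label{ev}
\mathrm{ev}_i(s)=\sum_js_j(ia)\,\sigma^i\Phi_j .
\end{equation}

We claim that the $\M$-linear extensions of the maps $\mathrm{ev}_i$ have no common kernel in $\mathbf E\otimes_K\M$. Since $K(E)\otimes_K\M$ embeds in $\M(E)$, a non-zero element of the kernel would give functions $s_j\in\M(E)$, not all zero, for which the right side of \eqref{ev} vanishes for all large $i$.

Regard $y$ as a point of $E(K)\subset E(\M)$ and change the variable to $x'=x+y$. After multiplication by a common denominator, $s_j=\sum_kc_{kj}\psi_k(x')$. Here $c_{kj}\in\M$ are not all zero, and $\psi_k$ are finitely many monomials in $\wp,\wp'$ which are linearly independent over $\kk$. At $x=ia$ we have $\psi_k(x')=\psi_k(y+ia)=\sigma^i(\psi_k(y))$. Thus
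$$\sum_{k,j}c_{kj}\,\sigma^i\big(\psi_k(y)\Phi_j\big)=0\qquad\text{for all large } i .$$
The functions $\psi_k(y)\in K$ are linearly independent over $\kk(E')$, and hence so are the products $\psi_k(y)\Phi_j$. This contradicts Lemma \ref{caso} and proves the claim.

\emph{Step 3: the determinant.} Let $r$ be the rank of $\Ee_N$. By the claim, some $r$ of the maps $\mathrm{ev}_i$ have non-zero determinant. Since $\Hh$ is a sheaf of algebras, this determinant is a non-zero $\Oo_A$-linear map $\det\Ee_N\to\Hh$. Lemma \ref{one} gives $\deg\det\Ee_N\le0$.
\end{proof}

\section{Independence of shifts and derivatives}\label{indep}

For $p=(u,j)\in\C\times\N_0$ and $\Phi\in\M$, write $\Phi_p=D^jT_u\Phi$. We say that $(u,j')$ lies \emph{below} $p$ if $0\le j'<j$.

Let $\Nn_p$ be the sheaf generated by the elements $D^{j'}T_u(\psi f)$, where $0\le j'\le j$ and $\psi$ is a local section of $\Ll$. By Lemma \ref{tame} and the Leibniz rule, it is coherent and tame. Modulo the span of the $f_{p'}$ with $p'$ below $p$, it equals $(T_u\Ll)f_p$.

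\begin{proposition}\label{free}
Let $\Gamma\subset\C$ be a finitely generated group with $\Gamma\cap\Q\tau=\{0\}$. Then the functions $f_p$, $p\in\Gamma\times\N_0$, are linearly independent over $K$.
\end{proposition}

We will show that a relation produces a tame model of positive degree. We first treat recurrences in one direction, and then reduce an arbitrary relation to such recurrences.

\subsection{Recurrences in one direction}

\begin{lemma}\label{edge}
Let $\gamma\in\C\setminus\Q\tau$ and let $W$ be a finite-dimensional space over $K$. Let $\Theta:W\to W$ be an additive bijection with $\Theta(\psi\eta)=(T_\gamma\psi)\Theta\eta$ for $\psi\in K$, $\eta\in W$. Suppose that the vectors $\eta_i=\Theta^i\eta_0$, $i\in\Z$, span $W$. For a finite interval $I\subset\Z$ put
$$\Qq_I=\sum_{i\in I}(T_{i\gamma}\Ll)\,\eta_i .$$
If $I$ is long enough, then $\Qq_I$ is a model of $W$, and $\deg(\Qq_I/V)\geq\dim(W/V)$ for every subspace $V\subset W$.
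\end{lemma}

\begin{proof}
We have $\Theta\Qq_I=\Qq_{I+1}$, so $\Qq_I$ spans $W$ for all long $I$. For such $I$ put
$$\varphi_I(V)=\deg(\Qq_I/V)-\dim(W/V).$$
By (M3) and \eqref{mn},
\begin{equation}\label{low}
m(\Qq_I/V)\geq-q\dim W,\qquad n(\Qq_I/V)\geq\dim(W/V).
\end{equation}
Hence the non-positive values of the functions $\varphi_I$ lie in a fixed finite set. The minimum of $\varphi_I$ is at most $\varphi_I(W)=0$. It depends only on the length of $I$, and it is non-decreasing in this length by (M1). So it equals a constant $\varphi_*\le0$ for all long $I$. We must show that $\varphi_*=0$.

Consider the sum map $(\Qq_I\cap V)\oplus(\Qq_I\cap V')\to\Qq_I\cap(V+V')$. Its kernel is $\Qq_I\cap V\cap V'$, and its image is a model of $V+V'$. By (M1) and (M2),
$$\varphi_I(V+V')+\varphi_I(V\cap V')\le\varphi_I(V)+\varphi_I(V').$$
Thus a sum of minimizers of $\varphi_I$ is a minimizer, and there is a largest minimizer $V_I$. Clearly $\Theta V_I=V_{I+1}$.

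If $I\subset I'$ are long, then $\varphi_*\le\varphi_I(V_{I'})\le\varphi_{I'}(V_{I'})=\varphi_*$, so $V_{I'}\subset V_I$. The dimension of $V_I$ depends only on the length of $I$, and so it is eventually constant. Any two intervals lie in a third one. Hence $V_I$ is one and the same space $V$ for all sufficiently long $I$, and $\Theta V=V$.

If $V=W$, then $\varphi_*=0$. Otherwise, the models $\Qq_I/V$ and $\Qq_{I+1}/V$ are contained in $\Qq_{I\cup(I+1)}/V$, and all three have the same degree. By (M1) they have the same determinant. Since $\Theta$ maps the first onto the second, this determinant is invariant under translation by $\iota(\gamma)$. Lemma \ref{lb}(iii) and \eqref{low} give $m(\Qq_I/V)\geq0$, and then $\varphi_*=\varphi_I(V)\geq0$.
\end{proof}

\subsection{Proof of Proposition \ref{free}}
Suppose that there is a relation. Passing to a subgroup, we may assume that the rank $d$ of $\Gamma$ is as small as possible.

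\emph{Step 1: the case $d=0$.} Now the functions $D^jf$ span a finite-dimensional space $X\ne0$. For large $j$, the sheaves $\Nn_j=\Nn_{(0,j)}$ form an increasing sequence of tame models of $X$. Filtering $X$ by the order of the derivative, we see that $n(\Nn_j)>0$.

The integers $m(\Nn_j)$ and $n(\Nn_j)$ do not decrease, while $\deg\Nn_j\le0$ by Proposition \ref{slope}. So they are eventually constant, and then $\Nn_j=\Nn_{j+1}$ outside a finite set. Since $D\Nn_j\subset\Nn_{j+1}$, the operator $D$ induces an operator $\nabla$ on $\det\Nn_j$ outside a finite set. It extends to all of $A$, because $A$ is a smooth surface. Lemma \ref{lb}(iii) gives $m(\Nn_j)\geq0$. So $\deg\Nn_j>0$, a contradiction.

\emph{Step 2: recurrences attached to the relation.} Let $d\geq1$. Identify $\Gamma$ with $\Z^d$, and put $\Ss=\Gamma\times\N_0\subset\Z^{d+1}$. Write $u(p)$ and $j(p)$ for the two components of a point $p$. The relation has the form
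$$\sum_{s\in\Sigma}\psi_sf_s=0,\qquad \psi_s\in K\setminus\{0\},$$
with a finite non-empty set $\Sigma\subset\Ss$. For $r\in\Ss$, apply $D^{j(r)}T_{u(r)}$ to get
\begin{equation}\label{shifted}
\sum_{s\in\Sigma}(T_{u(r)}\psi_s)f_{s+r}\ \in\ \operatorname{span}_K\{f_p:\ p\text{ lies below a point of }\Sigma+r\}.
\end{equation}

Let $J=\max_{s\in\Sigma}j(s)$ and $\Delta=(\Sigma-\Sigma)\setminus\{0\}$. By a \emph{direction} we mean a primitive vector $e\in\Z^{d+1}$ which is parallel to an element of $\Delta$ and has $u(e)\ne0$.

For a direction $e$ with $\gamma=u(e)$ and a point $s_0\in\Sigma$, let $W(e,s_0)$ be the space over $K$ with generators $\eta_i$, $i\in\Z$, and relations
\begin{equation}\label{rec}
\sum_{k:\ s_0+ke\in\Sigma}\big(T_{i\gamma-u(s_0)}\psi_{s_0+ke}\big)\,\eta_{i+k}=0,\qquad i\in\Z .
\end{equation}
Its dimension is the order of this recurrence. Lemma \ref{edge} applies to it, with $\Theta\eta_i=\eta_{i+1}$.

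There are finitely many such spaces. Fix $N$ so large that the conclusion of the lemma holds for all of them with $I=[-N,N]$. We also require that $N>|k|$ whenever $ke\in\Delta$ for a direction $e$. Then $N$ exceeds the order of each recurrence. So $W(e,s_0)$ is also the space with generators $\eta_i$, $|i|\le N$, and those relations \eqref{rec} which involve only these generators.

\emph{Step 3: a filtration.} For a small $\varepsilon>0$, equip $\R^{d+1}$ with the inner product
$$\langle(u,j),(u',j')\rangle=u\cdot u'+\varepsilon jj'$$
and its norm $\|\cdot\|$. Note that a point below $p$ has smaller norm than $p$.

Let $C_1$ be a large constant depending on $\Sigma$, $N$ and $\varepsilon$. A \emph{block} is a set $\{p_0+ie:|i|\le N\}$ such that $e$ is a direction, $p_0\in\Z^{d+1}$ has the least norm in $p_0+\Z e$, and
\begin{equation}\label{good}
j(p_0)>C_1,\qquad |\langle p_0,w\rangle|>C_1\quad\text{for all } w\in\Delta \text{ not parallel to } e .
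\end{equation}
The \emph{level} of this block is $\|p_0\|$. The level of a point $p\in\Ss$ is $\|p\|$.

Since $|\langle p_0,e\rangle|\le\|e\|^2/2$, each point $p$ of a block satisfies $\|p\|^2\le\|p_0\|^2+(N^2+N)\|e\|^2$. Moving one step down decreases $\|p\|^2$ by $\varepsilon(2j(p)-1)$. So for large $C_1$, every block lies in $\Ss$, and every point below a point of the block has norm less than its level.

Given a large $R$, list all blocks and all points of $\Ss$ of level at most $R$. Order these items by level, putting blocks first when levels are equal. Let $X_k$ be the span of the $f_p$ with $p$ in one of the first $k$ items, and let $X$ be the last of these spaces. Then
\begin{equation}\label{earlier}
f_p\in X_{k-1}\quad\text{if } p\in\Ss \text{ and } \|p\| \text{ is less than the level of the $k$-th item.}
\end{equation}
The sum $\Nn$ of the sheaves $\Nn_p$, over all $p$ that occur in the list, is a tame model of $X$. Let $\Nn[k]$ be the induced model of $X_k/X_{k-1}$. By \eqref{earlier}, it contains the image of $(T_{u(p)}\Ll)f_p$ for every $p$ in the $k$-th item.

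\emph{Step 4: blocks.} Suppose that the $k$-th item is a block. Choose $s_0\in\Sigma$ maximizing $\langle p_0,\cdot\rangle$ on $\Sigma$. For $|i|\le N$ put $r=p_0+ie-s_0$; this point belongs to $\Ss$ if $C_1$ is large. If $s\in\Sigma$ is not in $s_0+\Z e$, then $w=s-s_0$ satisfies $\langle p_0,w\rangle<-C_1$ by \eqref{good}. Hence, for large $C_1$,
$$\|s+r\|^2=\|p_0\|^2+2\langle p_0,w\rangle+2i\langle p_0,e\rangle+\|ie+w\|^2<\|p_0\|^2 .$$
So $f_{s+r}\in X_{k-1}$, and the same holds for the points below $s+r$.

Suppose that all the remaining points $s+r$, $s\in\Sigma\cap(s_0+\Z e)$, lie in the block. Then, modulo $X_{k-1}$, formula \eqref{shifted} becomes the relation \eqref{rec}, with $\eta_i$ replaced by $f_{p_0+ie}$ and the coefficients translated by $T_{u(p_0)}$. Thus $\eta_i\mapsto f_{p_0+ie}$, $|i|\le N$, defines a $T_{u(p_0)}$-semilinear surjection
$$W(e,s_0)\to X_k/X_{k-1}.$$
It maps $\Qq_{[-N,N]}$ into $\Nn[k]$. By Lemma \ref{edge} and (M1),
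\begin{equation}\label{blockdeg}
\deg\Nn[k]\geq\dim(X_k/X_{k-1}).
\end{equation}

\emph{Step 5: points.} Call $p\in\Ss$ \emph{exceptional} if it is the $k$-th item for some $k$ with $X_k\ne X_{k-1}$. In this case $\deg\Nn[k]\geq\deg\Ll\geq-q\delta$. We claim that the number $M$ of exceptional points satisfies
\begin{equation}\label{exc}
M\le(J+1)(2R+1)^d+O(R^{d-1}),
\end{equation}
where the implied constant does not depend on $R$.

The first term accounts for the points with $j(p)\le J$. Let $p$ be exceptional with $j(p)>J$. Suppose that $|\langle p,w\rangle|>\|w\|^2$ for all $w\in\Delta$. Choose $s_0\in\Sigma$ maximizing $\langle p,\cdot\rangle$, and put $r=p-s_0\in\Ss$. Then $\|s+r\|<\|p\|$ for all $s\in\Sigma\setminus\{s_0\}$. By \eqref{shifted} and \eqref{earlier}, $f_p\in X_{k-1}$, which is impossible.

Therefore $|\langle p,w\rangle|\le\|w\|^2$ for some $w\in\Delta$. This $w$ has $u(w)\neq0$, since otherwise $j(p)\le|j(w)|\le J$. So $w$ is a multiple of a direction $e$. Let $p_0$ have the least norm in $p+\Z e$. By the choice of $N$, we have $p=p_0+ie$ with $|i|\le N$.

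If $p_0$ satisfied \eqref{good}, then $p$ would lie in a block that precedes it in the list. So \eqref{good} fails. Hence $p$ is within a bounded distance of one of the subspaces
$$\{\langle\cdot,e\rangle=0,\ j=0\},\qquad \{\langle\cdot,e\rangle=\langle\cdot,w'\rangle=0\},\quad w'\in\Delta\ \text{ not parallel to } e .$$
There are finitely many such subspaces, and each has dimension $d-1$. This proves \eqref{exc}.

\emph{Step 6: conclusion.} By the minimality of $d$, the functions $f_p$ with $p\in\Z^{d-1}\times\{0\}\times\N_0$ are linearly independent. Counting such points of norm at most $R$, we get $\dim X\geq c_dR^d/\sqrt\varepsilon$, where $c_d>0$ depends only on $d$. Now \eqref{blockdeg} and \eqref{exc} give
$$\deg\Nn\geq\dim X-(1+q\delta)M\geq\Big(\frac{c_d}{\sqrt\varepsilon}-(1+q\delta)(J+1)2^d\Big)R^d-O(R^{d-1}).$$
Choosing first $\varepsilon$ small and then $R$ large, we obtain $\deg\Nn>0$. This contradicts Proposition \ref{slope}. \qed

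\section{Uniqueness sets}\label{uniq}

\begin{proof}[Proof of Theorem \ref{samp}(i)]
The subgroup of $\C$ generated by $\tau$ and the poles of $g$ is finitely generated. It has the form $\Gamma\oplus\Z\tau/\kappa$, where $\kappa\in\N$, $\Gamma\cong\Z^d$ and $\Gamma\cap\Q\tau=\{0\}$. Put
$$\Ss=\Gamma\times\N_0,\qquad \Upsilon=\{i\tau/\kappa:\ i=0,\dots,\kappa-1\},\qquad F_{p,v}=T_vF_p\quad(p\in\Ss,\ v\in\Upsilon).$$
Since $T_\tau$ acts on $\M_\chi$ as the scalar $\chi^{-1}$, Lemma \ref{PF} gives
\begin{equation}\label{fF}
f_p=\sum_{s\in\Sigma}\sum_{v\in\Upsilon}r_{s,v}F_{p+s,v},\qquad p\in\Ss .
\end{equation}
Here $\Sigma\subset\Ss$ is now a finite non-empty set determined by $P$, and $(r_{s,v})_{v\in\Upsilon}\in\C^\kappa$ is a non-zero vector for each $s\in\Sigma$.

Order $\Ss$ lexicographically, comparing the order of the derivative first. For large $N$ put
$$\Uu=\{-N,\dots,N\}^d\times\{0,\dots,N\},\qquad \Uu'=\{p\in\Uu:\ p+\Sigma\subset\Uu\}.$$
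Then $\#\Uu\geq N^{d+1}$ and $\#\Uu'=\#\Uu-O(N^d)$.

Let $X$ be the span of the $F_{p,v}$ with $p\in\Uu$, $v\in\Upsilon$. Let $\Nn$ be the sheaf generated by the elements
$$D^jT_{u+v}(\psi F),\ \ (u,j)\in\Uu,\qquad\text{and}\qquad D^jT_{u+v}(\psi'f),\ \ (u,j)\in\Uu',$$
where $v\in\Upsilon$ and $\psi,\psi'$ are local sections of $\Oo(-Y)$ and $\Ll$, respectively. It is a tame model of $X$. We show that $\deg\Nn>0$ for large $N$, contrary to Proposition \ref{slope}.

The order on $\Uu$ filters $X$. For $p=(u,j)\in\Uu$, let $W_p$ be the span of the $F_{p,v}$, $v\in\Upsilon$, modulo the span of the $F_{p',v}$ with $p'\in\Uu$, $p'<p$. The induced model $\Nn[p]$ of $W_p$ contains the model
$$\Gg_p=\sum_{v\in\Upsilon}\big(T_{u+v}\Oo(-Y)\big)F_{p,v}.$$
By (M3),
\begin{equation}\label{Gp}
m(\Gg_p)\geq-\dim W_p\geq-\kappa,\qquad n(\Gg_p)\geq0 .
\end{equation}
The operator $T_{\tau/\kappa}$ acts on $W_p$ and preserves $\Gg_p$. By Lemma \ref{lb}(ii), $\kappa$ divides $m(\Gg_p)$. Consequently,
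\begin{equation}\label{drop}
m(\Gg_p)\geq0\quad\text{if }\ \dim W_p<\kappa .
\end{equation}

\emph{Case 1: the $F_{p,v}$, $p\in\Ss$, $v\in\Upsilon$, are linearly dependent over $K$.} Fix a relation and apply the operators $D^jT_u$ to it. The terms with the largest index show that $\dim W_p<\kappa$ for all but $O(N^d)$ points $p\in\Uu$. By \eqref{Gp} and \eqref{drop}, $m(\Nn)\geq-O(N^d)$.

Let $V\subset X$ be the span of the $f_p$, $p\in\Uu'$. These functions are linearly independent by Proposition \ref{free}. Filter $V$ by the order on $\Uu'$. Each quotient is one-dimensional, and its induced model contains a translate of $\Ll$. So $n(\Nn\cap V)\geq l\,\#\Uu'$.

Next, filter $X/V$ by the image of the filtration of $X$. The induced model of each quotient contains the image of the corresponding $\Gg_p$. So $n(\Nn/V)\geq0$ by (M3). Altogether,
$$\deg\Nn\geq l\,\#\Uu'-O(N^d)>0 .$$

\emph{Case 2: the $F_{p,v}$ are linearly independent over $K$.} Then the $F_{p,v}$, $v\in\Upsilon$, form a basis of $W_p$. Let $s_*$ be the largest element of $\Sigma$. Take $p=(u,j)\in\Uu'$ and put $p_*=p+s_*$.

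By \eqref{fF}, for each $v\in\Upsilon$ the class of $T_vf_p$ in $W_{p_*}$ is a non-zero combination of the basis vectors with complex coefficients. The model $\Nn[p_*]$ contains this class multiplied by $T_{u+v}\Ll$. The sheaf $T_{u+v}\Ll$ allows a pole along each of the curves
$$E\times\{x_i+u+v\},\qquad 1\le i\le l .$$
At the generic point of such a curve, $\Gg_{p_*}$ is the free module generated by the basis vectors. So $\Nn[p_*]$ is strictly larger than $\Gg_{p_*}$ there.

As $i$ and $v$ vary, we obtain $\kappa l$ distinct curves, because the $x_i$ are real and distinct modulo $a$, while the $v$ are imaginary and distinct modulo $\tau$. By (M1) and \eqref{Gp},
$$\deg\Nn[p_*]\geq\kappa(l-\delta)>0 .$$
The remaining $O(N^d)$ quotients have degree at least $-\kappa\delta$. Thus
$$\deg\Nn\geq\kappa(l-\delta)\,\#\Uu'-O(N^d)>0 .$$
In both cases we have reached a contradiction.
\end{proof}

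\section{Non-uniqueness sets}\label{nonuniq}

\begin{proof}[Proof of Theorem \ref{sharp}]
(i) Since $ab\in\Q$, the set $-\La$ is contained in a finite number $N$ of cosets of $b^{-1}\Z$. Choose $\omega_0,\dots,\omega_N\in\C\setminus[0,\infty)$ with distinct arguments, and put
$$g(x)=\sum_{i=0}^Nr_i\frac{e^{\alpha x}}{(e^{\alpha x}-\omega_i)^2},\qquad f(x)=\sum_{j\in\Z}g(x-j/b).$$
The function $f$ has period $1/b$, so its vanishing on $-\La$ imposes at most $N$ linear conditions on the $N+1$ numbers $r_i$. Take a non-trivial solution. Then $g\in\Kk(\alpha)$, and $B(g)=\emptyset$ by Lemma \ref{poles}. By Lemma \ref{grs}, $f\not\equiv0$ and $G(g,\La\times b\Z)$ is not a frame.

(ii) We have $ab=ka+1/2$. The only real zero of $g$ is $1/2$. The real zero set of $\hat g$ is $\Z$, and $b\notin\Z$, so \eqref{stab} holds.

Put $\phi(x)=e^{-\alpha x^2/2}$ and $s=1/(2ab)$, so that $1-s=k/b$. Consider
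$$\vartheta_1(x)=\sum_{m\in\Z}\phi(x-2am)^s,\qquad \vartheta_2(x)=\sum_{n\in\Z}\phi(x-n/k)^{1-s}.$$
We use the identity
$$s(x-u)^2+(1-s)(x-v)^2=(x-su-(1-s)v)^2+s(1-s)(u-v)^2 .$$
For $u=2am$ and $v=n/k$ we have $su+(1-s)v=(m+n)/b$. Therefore
$$\vartheta_1(x)\vartheta_2(x)=\sum_{j\in\Z}c_j\phi(x-j/b),\qquad c_j=\sum_{m+n=j}\phi(2am-n/k)^{s(1-s)} .$$
The sequence $\{c_j\}$ is positive and bounded. Since $\vartheta_2$ has period $1$,
$$f(x):=\sum_{j\in\Z}c_jg(x-j/b)=\vartheta_2(x)\big(\vartheta_1(x-1)-\vartheta_1(x)\big).$$
The function $\vartheta_1$ is even and has period $2a$, so it is symmetric about every point of $a\Z$. Hence $f$ vanishes on $1/2+a\Z$. By Lemma \ref{grs}, $f\not\equiv0$ and $G(g,a\Z\times b\Z)$ is not a frame.
\end{proof}

\section{Proofs of the sampling and frame theorems}\label{final}

\begin{proof}[Proof of Theorems \ref{samp}(ii) and \ref{gabor}]
Translates and reflections of a set \eqref{per} have the same form. Thus Theorem \ref{samp}(i) and Lemma \ref{grs} give Theorem \ref{samp}(ii) and the sufficiency in Theorem \ref{gabor}(ii). Taking for $\Omega$ a single point, we get the sufficiency in Theorem \ref{gabor}(i).

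Conversely, suppose that $G(g,\La\times b\Z)$ is a frame. The density theorem \cite{He} gives $l/a\geq b$, and so $ab<l$ if $ab$ is irrational.

It remains to check \eqref{stab}. Since $\La$ is separated, the exponentials $e^{2\pi i\lambda\eta}$, $\lambda\in\La$, satisfy Bessel's inequality in $L^2(\xi-1,\xi+1)$ for each $\xi\in\R$. If $\hat u$ is supported in this interval, the lower frame bound therefore gives
$$\|u\|_2^2\le C\int|\hat u(\eta)|^2\sum_{j\in\Z}|\hat g(\eta-jb)|^2\,d\eta .$$
The sum is continuous in $\eta$. Shrinking the support of $\hat u$ to $\xi$, we see that the sum does not vanish at $\xi$.
\end{proof}

Corollary \ref{fset} is the case $l=1$, together with Lemma \ref{poles} and the necessity of \eqref{stab} just proved.

\begin{proof}[Proof of Corollary \ref{cosh}]
For $|\re\lambda|<1$, the Fourier transform of $e^{\lambda x}/\cosh x$ is $\pi/\cosh(\pi^2\xi+i\pi\lambda/2)$. Differentiating in $\lambda$, we see that $\hat g$ is an integrable rational function of $e^{\pi^2\xi}$, so $\hat g\in\Kk^*(\pi^2)$. The system $G(g,a\Z\times b\Z)$ is a frame if and only if $G(\hat g,b\Z\times a\Z)$ is. Now apply Theorem \ref{gabor}(i) to $\hat g$.
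\end{proof}

\end{document}
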